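# The smallest Garside family of an Artin–Tits monoid: description and size

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank $n\ge2$. Let $M\ge 3$ bound its finite labels $m_{st}$. Let $d$ be its *dimension*, the largest size of a subset $J\subseteq S$ with $W_J$ finite.

A *Garside shadow* is a subset of $W$ that contains $S$ and is closed under suffix and under join in the right weak order. The smallest Garside family of the Artin–Tits monoid is the canonical lift of the smallest Garside shadow [DDH, §3].

Write $N(x)$ for the inversion set of $x$, and $N^1(x)$ for the roots spanning the extreme rays of $\operatorname{cone}N(x)$. The element $x$ is *low* if every root of $N^1(x)$ is small. It is *ultra-low* [PaY] if every $\beta\in N^1(x)$ has a *witness*, that is, some $y\in W$ with $N(x)\cap N(y)=\{\beta\}$. Let $L$ and $U$ be the sets of low and of ultra-low elements.

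**Known results.**

- Dehornoy, Dyer and Hohlweg [DDH, DH] proved that $L$ is a finite Garside shadow. So a finite Garside family exists.
- Dyer, Fishel, Hohlweg and Mark [DFHM] identified $L$ with the set of minimal elements of the Shi regions.
- Parkinson and Yau [PaY] introduced the set $\Gamma$ of gates of cone types. They proved that $U\subseteq\Gamma\subseteq G$ for every Garside shadow $G$, and conjectured that $U=\Gamma$ [PaY, Conjecture 2].
- Przytycki and Yau [PrY] proved that $\Gamma$ is the smallest Garside shadow.
- The size of $L$ is known in the spherical, large and right-angled cases [DDH] and in the affine case [CH]. In general, [DDH] gives $|L|\le 2^{|\Sigma|}$, where $\Sigma$ is the set of small roots, and counting regions of a hyperplane arrangement improves this to about $|\Sigma|^n$. I know of no better general bound. For a star-shaped diagram, $|\Sigma|\ge2^{n-1}$.

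**New results.** Throughout, $C$ denotes an absolute constant.

**Theorem A.** The ultra-low elements form a Garside shadow, and it is the smallest one. In particular $U=\Gamma$, which proves the Parkinson–Yau conjecture.

**Theorem B.**

1. Every $x\in U$ involves at most $11d$ generators and has length at most $Cd^3M^2(d^2+M)^2$.
2. $|U|\le\big(Cnd^2(d^2+M)^2\big)^{11d}$.
3. For all $2\le d\le n$ and $M\ge3$, some system with these parameters has $|U|\ge(nM)^{d/8}$.

Thus **every Artin–Tits monoid has a Garside family of size $(nM)^{O(d)}$, and this is optimal up to the constant in the exponent.** In bounded dimension the size is polynomial. The lengths are bounded independently of the rank. I have not determined the best constant in the exponent.

The family $L$ of [DDH] does not satisfy such a bound.

**Theorem C.** One always has $|L|\le\big(Cn^3(n^2+M)^2\big)^n$. For every $R$ there is a system with $M=3$, $|L|>n^{Rd}$ and $|L|>|U|^R$.

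## 2. Standard facts

We use the standard representation $V$, with basis $\Delta=\{\alpha_s\}$ and form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The *height* $\operatorname{ht}$ of a vector is the sum of its coefficients. Roots have connected support, and their nonzero coefficients have absolute value at least $1$ [Br]. General references are [BB, Hu, DH].

**(F1) The Tits cone.** Let $\mathcal C\subset V^*$ be the open fundamental chamber. Then $N(x)$ is the set of positive roots that are negative on $x\mathcal C$. The interior $\mathcal T$ of the Tits cone is convex and $W$-invariant. The walls $\beta^\perp$ are locally finite in $\mathcal T$. Each $f\in\mathcal T$ is negative on only finitely many positive roots.

If $t\in S$ and $\beta=-y\alpha_t$ is positive, then $\beta$ is a *descent root* of $y$, and $N(yt)=N(y)\setminus\{\beta\}$. The open facet between $y\mathcal C$ and $yt\mathcal C$ is the *$\beta$-panel* of $y$. Its points lie in $\mathcal T$. They vanish on $\beta$, are negative on $N(y)\setminus\{\beta\}$, and are positive on all other positive roots. Every point of $\beta^\perp\cap\mathcal T$ lying on no other wall belongs to a $\beta$-panel.

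**(F2) Inversion sets.** We have $x\le y$ if and only if $N(x)\subseteq N(y)$. Moreover
$$N(x)=\Phi\cap\operatorname{cone}N^1(x),\qquad N(x\vee y)=\Phi\cap\operatorname{cone}\big(N(x)\cup N(y)\big).$$
A root $\beta\in N(x)$ lies in $N^1(x)$ if and only if some $g\in V^*$ *exposes* it, meaning that $g(\beta)=0$ and $g>0$ on $N(x)\setminus\{\beta\}$. In particular, descent roots lie in $N^1(x)$. Two roots $\beta,\gamma$ of one inversion set satisfy $B(\beta,\gamma)>-1$.

**(F3) Planes** [D]. Let $E$ be a plane spanned by roots. The reflections in $\Phi\cap E$ generate a dihedral group $W_E$. The set $\Phi^+\cap E$ lies in the cone of two of its elements, the *canonical roots* of $E$. List the positive roots of $E$ in angular order, starting from either canonical root. Then $N(x)\cap E$ is an initial segment of one of these two lists.

The group $W_E$ is finite exactly when $B|_E$ is positive definite. In that case $E$ has $m\le M$ positive roots, spaced by the angle $\pi/m$.

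If any two members of a set of positive roots are the canonical roots of their plane, then the set is the simple system of the reflection subgroup it generates.

**(F4) Extreme roots of a suffix** ([DDH, §4], proved in [DH, §4]). Suppose $\ell(sx)<\ell(x)$, so that $N(x)=\{\alpha_s\}\sqcup sN(sx)$. For each $\nu\in N^1(sx)$ there is $\beta\in N^1(x)\setminus\{\alpha_s\}$ such that either $\nu=s\beta$, or $\alpha_s$ and $\nu$ are the canonical roots of $\operatorname{span}(\alpha_s,\beta)$.

**(F5) Small roots** [BH]. A positive root $\gamma$ *dominates* a positive root $\eta$ if $w\gamma<0$ implies $w\eta<0$ for all $w$. Two positive roots are comparable for dominance exactly when their product under $B$ is at least $1$. A positive root is *small* if it dominates no other positive root. Every positive root dominates a small one.

Every positive root $\beta$ ends a chain $\beta_0,\dots,\beta_r=\beta$ with
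$$\beta_0\in\Delta,\qquad \beta_i=s_i\beta_{i-1},\qquad B(\beta_{i-1},\alpha_{s_i})<0.$$
The word $s_r\cdots s_1$ is reduced. The root $\beta$ is small exactly when all these products lie in $(-1,0)$. In particular, a root of a standard parabolic subsystem is small there if and only if it is small in $\Phi$.

## 3. A criterion for the existence of witnesses

For $\beta\in\Phi^+$ put $R(\beta)=N(s_\beta)\setminus\{\beta\}$. This set splits into pairs $\{\zeta,-s_\beta\zeta\}$, and each pair sums to a positive multiple of $\beta$. A plane through $\beta$ misses $R(\beta)$ exactly when $\beta$ is canonical in it. We have:

$$\text{if }\beta\in N^1(x),\text{ then }N(x)\text{ contains exactly one root of each pair.}\tag{1}$$

It contains at least one because $\beta$ is negative on $x\mathcal C$. It contains at most one because $\beta$ is extreme.

Following Reading, a *shard* of $\beta$ is a component of $\beta^\perp\setminus\bigcup_{\zeta\in R(\beta)}\zeta^\perp$. We take shards in all of $V^*$, not only in the Tits cone.

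Let $D$ be a shard of $\beta$ that meets $\mathcal T$. Let $Y$ be the set of elements with descent root $\beta$ whose $\beta$-panel lies in $D$. It is nonempty by (F1). The first lemma is known for root systems of Cartan matrices [RS, Proposition 3.1]. We include a proof for all Coxeter groups.

**Lemma 1.** The set $Y$ has a least element.

*Proof.* Let $y\in Y$ with $\beta=-y\alpha_t$. Suppose $y$ has a second right descent $t'$, and put $J=\{t,t'\}$. Write $y=uw_J$, where $u$ is minimal in $yW_J$ and $w_J$ is the longest element of $W_J$. Then $\beta=u\alpha_a$ for some $a\in J$. We define a move $y\to ua$.

We have $ua<y$. The inversions lost lie in the plane spanned by $u\Delta_J$, in which $\beta$ is canonical. So none of them lies in $R(\beta)$, and $ua\in Y$.

These moves connect $Y$. Indeed, a generic segment in $D\cap\mathcal T$ meets other walls at finitely many points, and the chambers around each such point form a rank-two coset $uW_J$. The point lies in $D$, so $\beta$ is canonical in the corresponding plane. Hence the two adjacent $\beta$-panels are those of $ua$ and $uw_J$.

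The moves are also locally confluent. Suppose two moves from $y$ use descents $t_1\ne t_2$. Put $K=\{t,t_1,t_2\}$ and write $y=uw_K$, so that $\beta=u\alpha_b$ with $b\in K$. Suppose $v\in W_K\setminus\{b\}$ has descent root $\alpha_b$. Then $v$ has a second right descent: otherwise no proper prefix of $v$ would invert $\alpha_b$, whereas $b$ is such a prefix. So both moves can be continued inside $uW_K$ until they reach $ub$.

By Newman's lemma there is a unique terminal element, and it is reachable from every element of $Y$. ∎

The next lemma shows that this element controls the whole shard, including the part outside the Tits cone. It was suggested by the theory of shard modules [DST], which the proof does not use.

**Lemma 2.** Let $y$ be the least element of $Y$. Every $g\in D$ is negative on $N(y)\setminus\{\beta\}$.

*Proof.* Let $q$ be a point of the $\beta$-panel of $y$, and let
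$$P=\{g\in\beta^\perp: g<0\text{ on }N(y)\setminus\{\beta\}\}.$$
Then $q\in P$, and $P\subseteq D$ by (1).

Suppose $P\neq D$. Since $D$ is open in $\beta^\perp$ and convex, it contains a point $g$ in the relative interior of a facet of $P$. The roots of $N(y)$ vanishing at $g$ span a plane $E\ni\beta$, and $g<0$ on $N(y)\setminus E$.

Since $g\in D$, the root $\beta$ is canonical in $E$. The set $(N(y)\setminus\{\beta\})\cap E$ is a nonempty initial segment, so it contains the other canonical root. Hence $\Phi^+\cap E\subseteq N(y)$, and $W_E$ is finite.

Let $\eta\in N(y)\cap R(\beta)$ and $O=W_E\eta$. The functional $g$ is $W_E$-invariant, so $g<0$ on $O$. Choose $\zeta\in O$ of least height. It is a negative root, because $s_\beta\eta\in O$ is negative. If $q(\zeta)>0$, then $-\zeta\in N(y)\setminus E$, so $g(-\zeta)<0$, a contradiction. Thus $q(\zeta)<0$.

The root $\zeta$ is antidominant for $W_E$, so $O\subseteq\zeta+\operatorname{cone}(\Phi^+\cap E)$. Since $q\le0$ on this cone, $q<0$ on all of $O$.

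Let $\bar q\in\mathcal T$ be the average of $q$ over $W_E$. It vanishes on $E$, and we have just shown that it is negative on $N(y)\cap R(\beta)$. So $\bar q\in D$. Take $\gamma\in N(y)\cap E$ with $\gamma\ne\beta$. Near $\bar q$ there is a generic point of $D\cap\mathcal T$ that is positive on $\gamma$. It gives $y'\in Y$ with $\gamma\notin N(y')$, contradicting $y\le y'$. ∎

For $\beta\in N^1(x)$ put
$$D(x,\beta)=\{g\in\beta^\perp: g>0\text{ on }N(x)\cap R(\beta)\}.$$
This set contains every functional exposing $\beta$, and by (1) it is a shard.

**Proposition 3.** For $\beta\in N^1(x)$ the following are equivalent:

- (a) $\beta$ has a witness;
- (b) some $f\in\mathcal T$ exposes $\beta$;
- (c) $D(x,\beta)$ meets $\mathcal T$.

*Proof.* Assume (a). Replace the witness by a shortest prefix that inverts $\beta$. Then $\beta$ is a descent root of it, and any point of its $\beta$-panel proves (b). Clearly (b) implies (c).

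Assume (c). Let $y$ be the element of Lemma 2 for $D(x,\beta)$, and let $g\in V^*$ expose $\beta$. Then $g$ is positive on $N(x)\setminus\{\beta\}$ and negative on $N(y)\setminus\{\beta\}$. So $y$ is a witness. ∎

## 4. Proof of Theorem A

Clearly $S\subseteq U$.

### 4.1. Closure under join

Let $z=x\vee x'$ with $x,x'\in U$, and let $\beta\in N^1(z)$. By (F2) we may assume $\beta\in N(x)$, and then $\beta\in N^1(x)$. By (1), the inclusion $N(x)\cap R(\beta)\subseteq N(z)\cap R(\beta)$ is an equality. So $D(z,\beta)=D(x,\beta)$, which meets $\mathcal T$. By Proposition 3, $z\in U$.

### 4.2. Closure under suffix

Let $x\in U$, let $s\in S$ satisfy $\ell(sx)<\ell(x)$, and let $\nu\in N^1(sx)$. We show that $D(sx,\nu)$ meets $\mathcal T$.

Take $\beta$ as in (F4), and take $f\in\mathcal T$ exposing $\beta$ in $N(x)$. If $\nu=s\beta$, then $sf$ exposes $\nu$ and we are done.

Otherwise $\alpha_s$ and $\nu$ are the canonical roots of $E=\operatorname{span}(\alpha_s,\beta)$. List the positive roots of $E$ as $\gamma_1=\alpha_s,\gamma_2,\dots$, and put $\eta=\gamma_2=s\nu$. Then $N(x)\cap E=\{\gamma_1,\dots,\gamma_k\}$, with $\gamma_k=\beta$ and $k\ge3$.

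The functional $f$ is negative on all remaining positive roots of $E$. So $E$ has finitely many positive roots, say $m$, and $\nu=\gamma_m$. Since $f(\eta)>0\ge f(\nu)=(sf)(\eta)$, there is a point
$$h\in[f,sf]\subset\mathcal T\quad\text{with}\quad h(\eta)=0.$$

We claim that $sh\in D(sx,\nu)$. Because $R(\nu)$ misses $E$, it suffices to prove the following.

> If $\zeta\in N(x)\setminus E$ and $s_\eta\zeta$ is negative, then $h(\zeta)>0$.

**Coordinates.** Put $\tau=\pi/m$. Identify $E$ with the Euclidean plane so that $\gamma_i$ has argument $\pi/2-(i-1)\tau$. For $a\in\mathbb Z/2m$, *sector $a$* is the closed sector of arguments $[a\tau,(a+1)\tau]$. On sectors, $s$ acts by $a\mapsto-1-a$, and $s_\eta$ acts by $a\mapsto-3-a$.

Let $\zeta_a$ be the unique element of $W_E\zeta$ whose orthogonal projection to $E$ lies in sector $a$. Say that $\varphi\in V^*$ *lies over* sector $a$ if $\varphi|_E=B(v,\cdot)$ with $v$ in that sector. In that case, with $\operatorname{dist}$ the cyclic distance,

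$$\operatorname{dist}(a,b)<\operatorname{dist}(a,c)\ \Longrightarrow\ \varphi(\zeta_b)\ge\varphi(\zeta_c).\tag{2}$$

To check this, take $a=0$. Let $\theta,\psi\in[0,\tau]$ be the arguments of $v$ and of the projection of $\zeta_0$. The angle between $v$ and the projection of $\zeta_b$ is $\operatorname{dist}(0,b)\tau\pm(\psi-\theta)$ for even $b$, and $\operatorname{dist}(0,b)\tau\pm(\tau-\psi-\theta)$ for odd $b$. Now (2) follows from $|\psi-\theta|+|\tau-\psi-\theta|\le\tau$.

A point of the panel between $\mathcal C$ and $s\mathcal C$ lies over both sectors $-1$ and $0$. By (2), $\zeta_b$ is therefore a positive root exactly for $b$ in an interval $I=[-j,j-1]$. Both signs occur in the orbit, so $1\le j\le m-1$.

A point $\xi\in x\mathcal C$ lies over sector $-k$. Put $X=\{b:\xi(\zeta_b)>0\}$. By (2), if $X$ is nonempty and proper, it is a cyclic interval with $-k$ as a middle element. Also

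$$b\in I\setminus X\ \Longrightarrow\ \zeta_b\in N(x)\setminus E\ \Longrightarrow\ f(\zeta_b)>0.\tag{3}$$

The indices $b$ with $\zeta_b$ positive and $s_\eta\zeta_b$ negative are $j-2$ and $j-1$. For these, $s\zeta_b\in R(\nu)$. Applying (1) to $\nu\in N^1(sx)$ gives

$$b\in X\iff-3-b\in X\qquad(b=j-2,\ j-1).\tag{4}$$

Our root is $\zeta=\zeta_i$ with $i\in\{j-2,j-1\}$ and $i\notin X$.

**Case 1: $-1-i\notin X$.** By (3), both $f(\zeta)$ and $f(s\zeta)$ are positive. So $h(\zeta)>0$.

**Case 2: $-1-i\in X$.** Here $i\ne-1$, because (2) gives $\xi(\zeta_0)\le\xi(\zeta_{-1})$. So $i\ge0$. The interval $X$ contains $-1-i$, and it omits $i$ and $-3-i$. Hence $X\subseteq[-2-i,\,i-1]$.

Suppose $-j-1\in X$. Then $i=j-1$, and (4) gives $j-2\in X$. Thus $X=[-j-1,j-2]$, whose middle elements are $-2$ and $-1$. This contradicts $3\le k\le m$. So $X\subseteq I$, and hence $k\le j$.

Put $c=j+2-2k$, which lies in $I$. We have
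$$\operatorname{dist}(-k,c)=j+2-k>j+1-k=\operatorname{dist}(-k,-j-1).$$
So $c\notin X$ by (2), and $f(\zeta_c)>0$ by (3).

The functional $-f$ lies over sector $1-k$. The distance from $1-k$ to $c$ is $j+1-k$, while its distance to any $b\notin I$ is at least $j+2-k$. By (2), $f(\zeta_b)\ge f(\zeta_c)>0$ for every $b\notin I$.

In particular $f$ is positive on the negative roots $s_\eta\zeta$ and $ss_\eta\zeta$. Therefore $h(\zeta)=h(s_\eta\zeta)>0$.

This proves the claim, so $sx\in U$. Thus $U$ is a Garside shadow.

### 4.3. Minimality

Parkinson and Yau proved that $U\subseteq\Gamma\subseteq G$ for every Garside shadow $G$ [PaY]. So $U$ is the smallest Garside shadow. Taking $G=U$ gives $U=\Gamma$, and taking $G=L$ gives $U\subseteq L$. ∎

## 5. Supports of ultra-low elements

Two generators are *neighbours* if they do not commute.

**Proposition 4.** Let $x\in U$, and let $vt$ be a reduced prefix of $x$ with $t\in S\setminus\operatorname{supp}(v)$. Then $t$ has at most $10$ neighbours in $\operatorname{supp}(v)$. Consequently $|\operatorname{supp}(x)|\le11d$.

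*Proof.* Put $J=\operatorname{supp}(v)$, and let $\omega\in V^*$ be the coefficient of $\alpha_t$. Choose a generic $\rho\in\mathcal C$ that is very large on the simple roots outside $J\cup\{t\}$. Let $\gamma$ be the unique minimizer of $\rho/\omega$ among the roots of $N(x)$ with $\omega>0$. Since $v\alpha_t$ is one of these roots, $\gamma$ is supported on $J\cup\{t\}$.

The functional $g=\rho-\frac{\rho(\gamma)}{\omega(\gamma)}\,\omega$ exposes $\gamma$. Since $x\in U$, the shard $D(x,\gamma)$ meets $\mathcal T$. Lemma 2 gives $y$ with $\gamma\in N(y)$ and $g\le0$ on $N(y)$. The set $N(y)$ contains a simple root, and $g$ is positive on every simple root except $\alpha_t$. So $\alpha_t\in N(y)$. Applying (F2) to $N(y)$ and to $N(x)$ gives

$$B(\gamma,\alpha_t)>-1,\qquad B(\gamma,v\alpha_t)>-1.\tag{5}$$

Write $\gamma=u\gamma_0$, where $u\in W_J$ and $\gamma_0=c\alpha_t+\sum_{r\in J}b_r\alpha_r$ has least height in $W_J\gamma$. Then $c\ge1$, and $B(\gamma_0,\alpha_r)\le0$ for $r\in J$. Since $B(\gamma_0,\gamma_0)=1$, it follows that $B(\gamma_0,\alpha_t)>0$.

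Let $z\in W_J$. Let $Q$ be the set of neighbours of $t$ in $\operatorname{supp}(z)$, and put $\sigma=\sum_{r\in Q}b_r$. From $0<B(\gamma_0,\alpha_t)\le c-\sigma/2$ we get $\sigma<2c$.

Apply a reduced word for $z$ to $\alpha_t$ one letter at a time. No coefficient ever decreases, because $B(\alpha_t,\cdot)\le0$ on $\Phi_J^+$. So $z\alpha_t$ has coefficient at least $1$ at each $r\in Q$. Therefore
$$B(\gamma_0,z\alpha_t)\le B(\gamma_0,\alpha_t)+\sum_{r\in Q}B(\gamma_0,\alpha_r)\le\Big(c-\frac\sigma2\Big)+\Big(\sigma-\frac{c|Q|}2\Big)<c\Big(2-\frac{|Q|}2\Big).$$
Thus $B(\gamma_0,z\alpha_t)>-1$ forces $|Q|\le5$.

By (5), this applies to $z=u^{-1}$ and to $z=u^{-1}v$. The supports of these two elements cover $J$, which proves the first assertion.

Now colour the letters of $x$ greedily, in order of first occurrence in a reduced word. Eleven colours suffice. Each colour class consists of commuting generators, so it has at most $d$ elements. ∎

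## 6. Small roots have polynomial height

Let $H$ be the largest height of a small root.

**Proposition 5.** $H\le Cn(n^2+M)$.

Call a diagram *indefinite* if its Gram matrix has a negative eigenvalue. There is an absolute $\lambda_0>0$ such that every indefinite diagram has an eigenvalue at most $-\lambda_0$. Indeed, it suffices to treat minimal indefinite diagrams. These are hyperbolic and have at most $10$ vertices [Hu, §§6.8–6.9]. The least eigenvalue does not increase when labels increase, by Perron–Frobenius. By Dickson's lemma, only finitely many indefinite labellings on at most $10$ vertices are minimal.

*Proof.* Let $\beta$ be small, with a chain $\beta_0,\dots,\beta_r$ as in (F5). Each step raises one coefficient by less than $2$. Call $v\in S$ *frozen* at time $i$ if $B(\beta_i,\alpha_v)\le-1$. As observed in [BH], a frozen letter cannot be applied, and applying other letters keeps it frozen.

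Fix $u\in S$. We bound the coefficient of $\beta$ at $u$ by $C(n^2+M)$. Let $J_i$ be the component of $u$ in the subdiagram of letters not frozen at time $i$. It is empty if $u$ is frozen.

**Step 1: $J_i$ is indefinite.** Write $\beta_i=\sum b_v\alpha_v$. Let $z=\sum_{v\in J_i}z_v\alpha_v$ be a positive eigenvector for the least eigenvalue of $J_i$. Then
$$-\sum z_v<B(\beta_i,z)\le-\lambda_0\sum z_vb_v,$$
so $b_v<1/\lambda_0$ for some $v\in J_i$.

Take a simple path $u=v_0,\dots,v_p=v$ in $J_i$. Put $c_l=b_{v_l}$ and $c_{p+1}=0$. For $1\le l\le p$,
$$c_l-\tfrac12(c_{l-1}+c_{l+1})\ge B(\beta_i,\alpha_{v_l})>-1.$$
Thus $c_{l-1}-c_l<c_l-c_{l+1}+2$. Summing gives $b_u\le n^2+n/\lambda_0$.

**Step 2: the remaining steps.** If every $J_i$ is indefinite, we are done. Otherwise let $i$ be the first time at which $J=J_i$ is not indefinite. The coefficient at $u$ is then at most $n^2+n/\lambda_0+2$. If $J$ is empty, this coefficient never changes again.

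So assume $J$ is spherical or affine. Let $t_1,t_2,\dots$ be the letters of $J$ applied after time $i$. All other letters applied after time $i$ commute with $J$, since the outside neighbours of $J$ are frozen. So the word $t_1t_2\cdots$ is reduced, and the roots $t_1\cdots t_{l-1}\alpha_{t_l}$ are distinct elements of
$$A=\{\gamma\in\Phi_J^+:-1<B(\beta_i,\gamma)<0\}.$$
Hence the coefficient at $u$ grows by at most $2|A|$ after time $i$. If $J$ is spherical, then $|A|\le\max(M,4n^2)$ by the classification.

Suppose $J$ is affine. Let $\delta$ span the radical of $J$, normalized to have least coefficient $1$. Modulo $\mathbb R\delta$, the roots of $\Phi_J$ fall into at most $4n^2$ classes. Two distinct roots of one class differ by $a\delta$ with $|a|\ge1$. To see this, move them by $W_J$ so that they have opposite signs. Then $|a|\delta$ is a sum of two positive roots.

If $\operatorname{supp}\beta_i$ contains an outside neighbour of $J$, then $B(\beta_i,\delta)\le-\frac12$. So $A$ has at most two roots in each class, and $|A|\le8n^2$.

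Otherwise those neighbours never enter the support. Since supports are connected, either $u\notin\operatorname{supp}\beta$, or the whole chain lies in $\Phi_J$. In the latter case its terms lie in distinct classes, since two distinct small roots cannot have product $1$. So $r<4n^2$, and every coefficient is at most $8n^2$. ∎

## 7. Counting low elements

The first assertion of the next lemma is known; see [F].

**Lemma 6.** Let $f\in\mathcal T$. If $\gamma$ dominates $\eta$, then $f(\gamma)\ge f(\eta)$. Consequently, if $f\ge-H$ on $\Delta$, then $f\ge-H^2$ on $\Phi^+$.

*Proof.* Let $\gamma\neq\eta$. Choose $w$ such that $w\eta$ is simple. Then $w\gamma>0$ by dominance. After one more simple reflection, we may assume that $\gamma'=w\gamma$ and $\eta'=-w\eta$ are both positive.

Since $B(\gamma',\eta')\le-1$, there are infinitely many pairs of positive roots $a\gamma'+b\eta'$ and $b\gamma'+a\eta'$ with $a,b\ge0$. If $f(\gamma)<f(\eta)$, then $wf$ is negative on one root of each pair. This contradicts (F1).

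The second assertion follows because every positive root dominates a small one. ∎

Let $w\in L$, and let $f_0\in\mathcal C$ satisfy $f_0\le1$ on $\Delta$. Each root $w\alpha_s$ is either positive or the negative of a descent root, which is small. So $w^{-1}f_0\ge-H$ on $\Delta$, and Lemma 6 gives

$$w^{-1}f_0\ge-H^2\quad\text{on }\Phi^+.\tag{6}$$

**Proposition 7.** $|L|\le n!\,(H^2+1)^n$.

*Proof.* Use the coordinates $f(\alpha_s)$ on $V^*$. The group $W$ preserves volume. So
$$\Omega=\bigsqcup_{w\in L}w^{-1}(0,1)^n$$
has volume $|L|$.

Let $f$ lie in an open chamber, and let $I\subseteq S$. There is a unique $u_I\in W_I$ such that $u_If$ is positive on $\Delta_I$. It depends only on the coordinates of $f$ indexed by $I$.

For an ordering $s_1,\dots,s_n$ of $S$, put $I_i=\{s_1,\dots,s_{i-1}\}$ and
$$y_i(f)=(u_{I_i}f)(\alpha_{s_i})=f(u_{I_i}^{-1}\alpha_{s_i}).$$
Then $y_i(f)$ equals $f(\alpha_{s_i})$ plus a function of the earlier coordinates. By Fubini's theorem, the set on which every $y_i$ lies in $[-H^2,1]$ has volume at most $(H^2+1)^n$.

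These $n!$ sets cover $\Omega$. Let $f=w^{-1}f_0\in\Omega$. For every ordering, (6) gives $y_i(f)\ge-H^2$, because $u_{I_i}^{-1}\alpha_{s_i}$ is a positive root. We choose the ordering step by step so that $y_i(f)\le1$. If $u_{I_i}f$ has a negative coordinate, its index lies outside $I_i$, and we take it as $s_i$. Otherwise $u_{I_i}f=f_0$, and any remaining letter will do. ∎

**Proposition 8.** Every $w\in L$ satisfies $\ell(w)\le nM^2H^2$.

*Proof.* Let $\eta\in N(w)$. Apply (6) with $f_0=\operatorname{ht}$ to the positive root $-w^{-1}\eta$. This gives $\operatorname{ht}\eta\le H^2$.

By (F3), a nonzero product of two roots has absolute value at least $\sin(\pi/2M)\ge1/M$. So a chain for $\eta$ as in (F5) has at most $MH^2/2$ steps. Hence $R(\eta)$ consists of at most $MH^2/2$ pairs.

Form a graph on $N(w)$ by joining two roots unless they are the canonical roots of their plane $E$. Assign each edge to an endpoint $\eta$ that is not canonical in $E$. If $W_E$ is infinite, choose the later endpoint in the initial segment $N(w)\cap E$. The other endpoint then lies in $R(\eta)$.

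A plane containing $e\ge1$ pairs of $R(\eta)$ accounts for at most $\max(M-1,2e)\le(M-1)e$ edges assigned to $\eta$. So the average degree is at most $M(M-1)H^2$. By Turán's theorem, there is an independent set of size at least $\ell(w)/(M^2H^2)$.

By (F3), this set is the simple system of a reflection subgroup. All positive roots of that subgroup lie in $N(w)$, so the subgroup is finite. Its simple roots are therefore linearly independent, and there are at most $n$ of them. ∎

## 8. Proofs of Theorems B and C

**Upper bounds.** Propositions 5 and 7 give the first assertion of Theorem C.

Put $k=\min(n,11d)$. By Proposition 4, every $x\in U$ lies in some $W_K$ with $|K|=k$. It is low in $W_K$, by $U\subseteq L$ and (F5). By Proposition 5, the small roots of $W_K$ have height at most $H_0=Cd(d^2+M)$. Applying Propositions 8 and 7 to each $W_K$ gives
$$\ell(x)\le kM^2H_0^2,\qquad |U|\le\binom nk\,k!\,(H_0^2+1)^k\le\big(n(H_0^2+1)\big)^{11d}.$$
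This proves B(1) and B(2).

**A construction.** Given a Coxeter diagram $G$ with at most $n$ vertices, form its *blow-up* of rank $n$ as follows. Replace each vertex by a block of at least $\lfloor n/|G|\rfloor$ generators. Use the label $\infty$ inside blocks and the labels of $G$ between blocks. Each transversal of the blocks induces a copy of $G$, and the dimension is unchanged.

**Proof of B(3).** A Garside shadow contains every finite standard parabolic subgroup $W_J$, since it contains $\bigvee J$ and its suffixes.

Type $A_d$ has at least $d!$ elements of full support. So its blow-up satisfies
$$|U|\ge d!\,\lfloor n/d\rfloor^d\ge\big(d\lfloor n/d\rfloor\big)^{d/2}\ge n^{d/4}.$$
The blow-up of $I_2(M)^{\lfloor d/2\rfloor}$, with an extra factor $A_1$ when $d$ is odd, satisfies $|U|\ge M^{d/4}$. The larger of these two bounds is at least $(nM)^{d/8}$. ∎

**End of the proof of Theorem C.** Let $p\equiv1\pmod 4$ be prime. There are $(p+1)$-regular graphs $G$ of arbitrarily large girth whose independent sets have size at most $2|G|/\sqrt p$ [LPS]. Fix one with girth greater than $2p+3$, and label its edges $3$. Spherical subdiagrams are forests, so $d\le4|G|/\sqrt p$.

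Colour $G$ properly with $p+2$ colours, and order the vertices by colour. Let $c$ be the product of all generators in this order. Consider the inversion of $c$ at the letter $v$. Its coefficient at $u$ is the number of increasing paths from $u$ to $v$.

Such paths have at most $p+1$ edges. By the girth condition, this inversion is the sum of the simple roots of an induced subtree. Adding one leaf at a time shows, by (F5), that it is small. So $c$ is low.

In the blow-up of $G$, each transversal therefore supplies a different low element. As $n\to\infty$ with $G$ fixed,
$$|L|\ge\lfloor n/|G|\rfloor^{|G|},\qquad\text{while}\qquad |U|=O(n^{11d}).$$
For $p$ large we have $|G|>11Rd$. Both inequalities of Theorem C then hold for large $n$. ∎
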